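\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\case}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Naturally Reductive Einstein Metrics on $SO(n)$}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

Pope constructed $3k-4$ inequivalent Einstein metrics on $SO(2k)$ and $3k-3$
on $SO(2k+1)$, all of them left-invariant and naturally reductive. We determine
every Einstein metric in this class when $n$ is sufficiently large. Their number
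is exactly $B(n)+\lfloor 3n/2\rfloor-3$, plus $4$ if $4$ divides $n$, where
$B(n)$ counts the members of an explicit list of $n$-dimensional symmetric
spaces. The same expression is a lower bound for every $n\ge9$. It is asymptotic
to the number of compact semisimple Lie algebras of dimension $n$, so the true
growth is $\exp((\gamma+o(1))\,n^{1/3})$, with $\gamma\approx7.06$.

\section{Introduction}

For a left-invariant metric on a compact Lie group $G$, the Einstein equation
is a finite system of algebraic equations. The number of unknowns grows like
$(\dim G)^2$, so in practice one works within a smaller class of metrics. In
this paper we take $G=SO(n)$ and the classical such class, the naturally
reductive metrics, and we look for all the solutions.

Let $G$ be simple, with bi-invariant metric $Q$. D'Atri and Ziller \cite{DZ}
proved that a left-invariant metric is naturally reductive, for some transitive
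group of isometries, if and only if up to scale it is
\begin{equation}
g=Q|_{\fk^\perp}+g_0|_{\fk_0}+x_1\,Q|_{\fk_1}+\dots+x_r\,Q|_{\fk_r}\,.
\label{ansatz}
\end{equation}
Here $\fk$ is the Lie algebra of a closed subgroup, $\fk_0$ is its centre,
$g_0$ is any inner product on $\fk_0$, and $\fk_1,\dots,\fk_r$ are the simple
ideals. They also derived the Einstein equations for (\ref{ansatz}) and solved
them for many subgroups. In particular they obtained $3k-2$ solutions on
$SO(2k)$ and $SO(2k+1)$ (\cite[p.~62]{DZ}; see \cite{ADN}). Pope \cite{Pope}
gave explicit solutions for $\fk=\so(p)\oplus\so(n-p)$. Later work has
concentrated on metrics that are not naturally reductive. For example,
\cite{CCD} gives a number of these that is linear in $n$, and \cite{ASS} gives
families with two free integer parameters for each $n$.

The closest work to ours is that of Wang and Ziller \cite{WZ}. They classified
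the quotients $G/K$ on which $Q$ itself induces an Einstein metric, and found
that isotropy representations of symmetric spaces give large families with
$G=SO(n)$; see also \cite{LL}. If in addition the Killing form of $\fk$ is a
multiple of $Q$, then shrinking $\fk$ uniformly gives an Einstein metric on $G$
\cite{DZ}, generalising Jensen's construction \cite{Je}. The existence of the
metrics called type I below thus follows from \cite{DZ,WZ}, as is also visible
in \cite{YD}. These results do not cover unequal values of the $x_i$. As far as
we know, neither the full set of solutions nor any estimate of its size from
above has appeared for $SO(n)$.

We shall allow an arbitrary subalgebra and arbitrary parameters in
(\ref{ansatz}). We reduce the possibilities to three types for all $n\ge9$, and
then solve the equations completely for large $n$. The results are collected in
the Theorem at the end. The main tool is the relation between Casimir operators
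and the first Bianchi identity. This idea is due to Kostant, and to Wang and
Ziller; see \cite{Ko,WZ2,MS}. We apply it to a Casimir operator weighted by the
metric.

\medskip
From now on $n\ge9$, $N=n-2$, $V=\mathbb R^n$ and $Q(X,Y)=-\frac12\tr XY$. We
identify $\so(n)$ with $\Lambda^2V$ by $Q(Z,v\wedge w)=\langle Zv,w\rangle$.
Write (\ref{ansatz}) as
\[
g=Q\big((1-T)\,\cdot\,,\cdot\big),
\]
and replace $\fk$ by the image of $T$. This just discards the directions that
are not squashed. Put $\fm=\fk^\perp$. The bi-invariant metric is represented by
$T=0$. For every other metric, $\fk$ and $\fm$ are both non-zero.

Choose an orthonormal basis $Z_a$ of $\fk$, adapted to the centre and the simple
ideals, with $TZ_a=t_aZ_a$. Then $t_a\ne0$ and $x_a=1-t_a>0$. Let $P_a$ be the
projection onto $Z_a$. Define $b_a$ by requiring the Killing form of $\fk$ to
take the value $-2b_a$ on $(Z_a,Z_a)$. Thus $b_a=0$ on the centre, and on a
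simple ideal $b_a$ is the ratio of the Killing form to the trace form of $V$.

We need to know when two such metrics are equivalent, meaning isometric up to
scale. By \cite{OT}, the identity component of the isometry group of a
left-invariant metric on a compact simple group consists of products of left and
right translations. Unless the metric is bi-invariant, the left translations
therefore form its only connected normal subgroup locally isomorphic to $G$. An
isometry fixing the identity is then an automorphism, that is, conjugation by an
element of $O(n)$. The normalisation of $g$ is also intrinsic. Indeed $\fm$ is
the only eigenspace of $1-T$ that is not a subalgebra, since otherwise it would
be an ideal. So two metrics are equivalent exactly when their operators $T$ are
$O(n)$-conjugate.

In an orthonormal eigenbasis of $1-T$, with structure constants
$f_{\alpha\beta\gamma}$, the standard formula \cite[7.38]{Be} reads
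\[
\Ric_{\gamma\delta}=\frac14\sum_{\alpha,\beta}
f_{\alpha\beta\gamma}f_{\alpha\beta\delta}\,
\frac{x_\gamma x_\delta-(x_\alpha-x_\beta)^2}{x_\alpha x_\beta}\,.
\]
We have $\sum f_{\alpha\beta\gamma}f_{\alpha\beta\delta}=2N\delta_{\gamma\delta}$,
and $f$ vanishes when exactly two of its indices lie in $\fk$. Hence
$\Ric(\fk,\fm)=0$, and
\[
\Ric|_\fm=\tfrac12(N+C)|_\fm\,,\qquad
\Ric(Z_a,Z_{a'})=\tfrac12\big(b_a+(N-b_a)x_a^2\big)\delta_{aa'}\,,
\]
where $C=-\sum t_a(\ad Z_a)^2$. Writing the Einstein constant as
$\lambda=\frac12(N+\kappa)$, we recover the equations of \cite{DZ}:
\begin{align}
C|_\fm&=\kappa\,,\label{E1}\\
\frac{b_a}{x_a}+(N-b_a)x_a-N\;=\;t_a\Big(b_a+\frac{b_a}{x_a}-N\Big)&=\kappa
\qquad\text{for all }a\,.\label{E2}
\end{align}
On the centre, (\ref{E2}) says that $t_a=-\kappa/N$.

We shall often meet an $\so(4)$ acting on an $\mathbb R^4$, whose two ideals
have $b=2$. We call it \emph{split} if they have different parameters
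$x_+\ne x_-$. These are then the two roots of
\begin{equation}
(N-2)x^2-(N+\kappa)x+2=0\,,\qquad\text{so that}\qquad
t_++t_-=\frac{N-4-\kappa}{N-2}\,.\label{split}
\end{equation}

Now let $A=\sum\alpha_jY_j\otimes Y_j$ be any symmetric operator on
$\Lambda^2V$, with components $A_{ijkl}$. Put
\[
c_A=-\sum\alpha_jY_j^2\,,\qquad C_A=-\sum\alpha_j(\ad Y_j)^2\,,\qquad
\Omega(A)_{ijkl}=A_{ijkl}+A_{iklj}+A_{iljk}\,.
\]
Then $c_A$ is the Ricci contraction of $A$, and $\Omega(A)$ is a 4-form which
vanishes exactly when $A$ is an algebraic curvature tensor. The operator
$v\wedge w\mapsto\sum\alpha_jY_jv\wedge Y_jw$ has components
$A_{ikjl}-A_{iljk}$, so it equals $A-\Omega(A)$. Therefore
\begin{equation}
C_A=c_A\wedge1-2A+2\,\Omega(A)\,,\label{cas}
\end{equation}
where $(c_A\wedge1)(v\wedge w)=c_Av\wedge w+v\wedge c_Aw$. If $A$ is a 4-form,
then $c_A=0$ and $\Omega(A)=3A$, so $C_A=4A$.

Take $A=T$, write $c=c_T$, and set $D=C-\kappa+2T$. By (\ref{E1}), $D$ vanishes
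on $\fm$, while $CZ_a=2b_at_aZ_a$. So (\ref{cas}) gives
\begin{equation}
D=\sum_ad_aP_a=(c\wedge1-\kappa)+2\,\Omega(T)\,,\qquad
d_a=2(b_a+1)t_a-\kappa\,.\label{key}
\end{equation}

Decompose $V$ orthogonally into irreducible $\fk$-modules $U_i$, which we call
blocks. On $U_i$ the operator $c$ is a scalar $c_i$. For $i\ne j$ the space
$U_i\wedge U_j\cong U_i\otimes U_j$ lies in $\fm$, and $C$ acts on it as
$c_i+c_j-2\sum t_aZ_a\otimes Z_a$. The last sum is traceless, so (\ref{E1})
forces
\[
c_i+c_j=\kappa\,,\qquad \sum t_a\,Z_a|_{U_i}\otimes Z_a|_{U_j}=0\,.
\]
The second equation says that $T$ does not mix $\so(U_i)$ with $\so(U_j)$. Hence
$\fk=\bigoplus\fk^{i}$ with $\fk^{i}\subset\so(U_i)$. Put
$\epsilon_i=2c_i-\kappa$. The first equation says that
$\epsilon_i+\epsilon_j=0$ for $i\ne j$. So either all the $\epsilon_i$ vanish,
or none does and there are at most two blocks.

\case{The case $\epsilon_i=0$:}

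Here $D=2\,\Omega(T)$ is a 4-form. Applying $C_D=4D$ to $Z_a$ gives
$2b_ad_a=4d_a$, so for each $a$
\begin{equation}
d_a=0\qquad\text{or}\qquad b_a=2\,.\label{alt}
\end{equation}
If $\kappa$ were zero, every $d_a$ would be non-zero. Then every $b_a$ would be
$2$, and (\ref{E2}) would give $x_a=2/(N-2)<1$. This contradicts
$c=\kappa/2=0$. So $\kappa\ne0$, and $\fk$ fixes no non-zero vector of $V$.

Whenever $d_a=0$, equation (\ref{E2}) becomes
\begin{equation}
x_a=\frac{b_a}{n+b_a}\,,\qquad \kappa=\frac{2n(b_a+1)}{n+b_a}\,.\label{bal}
\end{equation}
As $x_a>0$, it follows that $\fk$ has no centre. Moreover $\Omega(T-D/6)=0$, and
both alternatives in (\ref{alt}) give
\[
T-\tfrac16D=\frac\kappa2\,R\,,\qquad R=\sum_a\frac{P_a}{b_a+1}\,.
\]
Thus $R$ is an algebraic curvature tensor which is invariant under its image
$\fk$ and positive on it. By Cartan's construction \cite{He}, $\fk\subset\so(V)$
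is the isotropy algebra of a compact simply connected symmetric space with
curvature $R$. Its irreducible factors correspond to the blocks.

Call a compact simply connected symmetric space \emph{balanced} if its isotropy
algebra is semisimple and all its simple ideals have the same value of $b$. We
read these spaces off from Cartan's list \cite{He}. When the isotropy algebra of
an irreducible space is semisimple but not simple, the values of $b$ are as
follows.
\begin{itemize}
\item For $SO(p+q)/SO(p)\times SO(q)$ with $p,q\ge3$, they are $(p-2)/q$ and
$(q-2)/p$.
\item For $Sp(p+q)/Sp(p)\times Sp(q)$, they are $(p+1)/q$ and $(q+1)/p$. The
case $p=q=1$ is $S^4$.
\item For the quaternionic K\"ahler quotients of $G_2,F_4,E_6,E_7,E_8$, they are
$(1,\frac15)$, $(\frac45,\frac27)$, $(1,\frac15)$, $(\frac54,\frac18)$,
$(\frac32,\frac1{14})$.
\end{itemize}
So the balanced spaces are the products of factors from the following table that
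have a common value of $b$ (compare \cite{WZ,LL}).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{factor}&\text{dimension}&b\\ \hline
\text{a simple group }K&\dim K&1\\
S^p,\ p\ge4&p&p-2\\
SU(p)/SO(p),\ p\ge3&\frac12(p-1)(p+2)&(p-2)/(p+2)\\
SO(2p)/SO(p)\times SO(p),\ p\ge4&p^2&(p-2)/p\\
SU(2p)/Sp(p),\ p\ge3&(p-1)(2p+1)&(p+1)/(p-1)\\
Sp(2p)/Sp(p)\times Sp(p),\ p\ge2&4p^2&(p+1)/p\\
E_6/Sp(4),\ E_7/SU(8),\ E_8/Spin(16)&42,\ 70,\ 128&\frac57,\ \frac45,\ \frac78\\
E_6/F_4,\ F_4/Spin(9)&26,\ 16&3,\ \frac72
\end{array}
\]

\begin{itemize}
\item[(1)] $D=0$. The expression for $\kappa$ in (\ref{bal}) is strictly
increasing in $b_a$, so the symmetric space is balanced, and
\begin{equation}
g=Q|_\fm+\frac{b}{n+b}\,Q|_\fk\,.\label{typeI}
\end{equation}
Conversely, take any balanced space, and let $R$ be its curvature operator with
each factor scaled so that $c_R=1$. By invariance $R=\sum\rho_aP_a$, and
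(\ref{cas}) gives $C_R=2-2R$. Evaluating on $Z_a$ we find $\rho_a=1/(b+1)$. So
$T=t\sum P_a$ satisfies (\ref{E1}) with $\kappa=2(b+1)t$, and (\ref{typeI}) is
Einstein. We call these metrics \emph{type I}. Since $\fk$ determines $R$,
different products give inequivalent metrics. The sphere $S^n$ accounts for the
bi-invariant one.

\item[(2)] $D\ne0$. A 4-form has zero trace on each $\Lambda^2U_i$. So if $D$ is
non-zero on $\fk^i$, then $\fk^i$ has two simple ideals on which $d_a$ has
opposite signs, and both have $b=2$. By the values listed above, this happens
only for $S^4$. The block is then a split $\so(4)$ with $d_++d_-=0$, that is,
$t_++t_-=\kappa/3$. From (\ref{split}) we get $\kappa=3(n-6)/(n-1)$.

Suppose $D$ vanished on some other block. That block would be balanced, and
(\ref{bal}) would give
\[
b=\frac{n(n-16)}{2n^2-5n+18}<\frac12\,.
\]
The only such values in the table are $\frac15$, $\frac13$ and $\frac37$. They
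require $n(n-25)=6$, $n(n-43)=18$ and $n(n-97)=54$ respectively, which are all
impossible. Hence $n=4\ell$, $\fk=\so(4)^\ell$, and in every block $x_\pm$ are
the roots of
\begin{equation}
x^2-\frac{n+4}{n-1}\,x+\frac2{n-4}=0\,.\label{typeII}
\end{equation}
For $n\ge12$ these roots are positive and distinct. They satisfy (\ref{E2}), and
also (\ref{E1}), because $c_i+c_j=3(t_++t_-)=\kappa$. A reflection of a block
exchanges its two ideals, so we obtain exactly one metric. We call it
\emph{type II}.
\end{itemize}

\case{The case $\epsilon_i\ne0$:}

We call these metrics \emph{type III}. For orthonormal $v,w\in U_i$, equation
(\ref{key}) gives $Q(D(v\wedge w),v\wedge w)=\epsilon_i\ne0$. So $v\wedge w$
never lies in $\fm$, which means that $\fk^iv$ is the whole orthogonal
complement of $v$ in $U_i$. If $\dim U_i\ge2$, the group generated by $\fk^i$ is
therefore transitive on the unit sphere. By the theorem of Montgomery, Samelson
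and Borel \cite[7.13]{Be}, $\fk^i$ is one of
\[
\so(p),\ \ \su(q),\ \ \fu(q),\ \ \fsp(q),\ \ \fsp(q)\oplus\fu(1),\ \
\fsp(q)\oplus\fsp(1),\ \ \fg_2,\ \ \spin(7),\ \ \spin(9)\,.
\]
Taking traces gives $c_i\dim U_i=2\sum t_a$, and the trace of $C$ on
$\fm\cap\so(U_i)$ is $2\sum t_a(\dim U_i-2-b_a)$. Both sums are over a basis of
$\fk^i$. Let $t$ be the weight of the first ideal and $t'$ that of the second.
In the following cases $\fm\cap\so(U_i)$ is zero or irreducible, and we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\fk^i&b&c_i&C\text{ on }\fm\cap\so(U_i)\\ \hline
\so(p)&p-2&(p-1)t&\\
\text{split }\so(4)&2,\ 2&\frac32(t_++t_-)&\\
\su(q)\oplus\fu(1)&q,\ 0&(q-\frac1q)t+\frac1qt'&\frac2q(q+1)(q-2)t+\frac4qt'\\
\fsp(q)\oplus\fsp(1)&q+1,\ \frac2q&(q+\frac12)t+\frac3{2q}t'&2qt+\frac4qt'\\
\fg_2&4&4t&4t\\
\spin(7)&5&\frac{21}4t&6t\\
\spin(9)&\frac72&\frac92t&9t
\end{array}
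\]
Several entries of the list can be dropped.
\begin{itemize}
\item For $\su(q)$ with $q\ge3$ and $\fsp(q)$ with $q\ge2$, $C$ vanishes on the
centraliser in $\so(U_i)$ but not on the rest of $\fm\cap\so(U_i)$.
\item For $\fsp(q)\oplus\fu(1)$ with $q\ge2$, the circle acts with two different
absolute charges on the complement of $\fsp(q)\oplus\fsp(1)$, so again $C$ is not
scalar.
\item For $\fu(2)$ we get $\kappa=2t'=-2\kappa/N$, contradicting $t'\ne0$.
\item For $\spin(9)$ we get $\epsilon_i=0$.
\item For $\su(2)$ we get $\kappa=0$. We regard this as a split $\so(4)$ with
$t_-=0$, for which (\ref{split}) remains valid.
\end{itemize}
There remain the \emph{orthogonal} blocks $\so(p)$, $p\ge1$, including split
$\so(4)$, and the \emph{non-orthogonal} blocks $\fu(q)$ with $q\ge3$,
$\fsp(q)\oplus\fsp(1)$ with $q\ge2$, $\fg_2$ and $\spin(7)$.

The following fact will be used twice. Let $a_j>0$ and $0<b_j<N$, and suppose
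that the numbers $\alpha_j=N-2b_j+a_j$ are positive with
$\alpha_1\alpha_2>a_1a_2$. Then the equations (\ref{E2}) for two ideals, with
\begin{equation}
\kappa=a_1t_1+a_2t_2\,,\label{two}
\end{equation}
have exactly three positive solutions $(x_1,x_2)$ other than $(1,1)$.

To see this, solve the first equation as $x_2=\psi(x_1)$, where
\[
a_2\,\psi(x)=N+a_1+a_2-(N-b_1+a_1)x-b_1/x\,.
\]
The concave function $\psi$ is positive on a bounded interval $I$. It equals $1$
at $x=1$ and at $x_*=b_1/(N-b_1+a_1)<1$. The second equation becomes $h(x_1)=0$,
where
\[
h(x)=b_2/\psi+(N-b_2)\psi-N-a_1(1-x)-a_2(1-\psi)\,.
\]
Now $h\to+\infty$ at both ends of $I$, and
\[
h(x_*)=-a_1(1-x_*)<0\,,\qquad h(1)=0\,,\qquad h'(1)=a_1-\alpha_1\alpha_2/a_2<0\,.
\]
So $h$ has a zero below $x_*$, a zero in $(x_*,1)$ and a zero above $1$. There
are no others besides $1$, since $x^2\psi h$ is a polynomial of degree at most
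four. At these three solutions $t_1\ne0$. Also $t_2\ne0$, since otherwise
$\kappa=0$ and (\ref{two}) would give $t_1=0$.

\case{The case of two orthogonal blocks:}

Let $\fk=\so(p)\oplus\so(q)$ with $p\ge q$ and $p+q=n$. Without splitting, this
is the case treated in \cite{Pope}. For $q=1$ the only solution is
$x_1=(p-2)/p$. For $q=2$ it is $x_1=(p+1)(p-2)/(p^2+p+2)$, with
$x_2=1+\kappa/N>1$.

For $q\ge3$ we have (\ref{two}) with $(a_1,a_2)=(p-1,q-1)$ and
$(\alpha_1,\alpha_2)=(q+1,p+1)$, so there are three solutions. If $p>q$ they are
inequivalent. They are of type III, since the two values of $b$ differ and
neither block is split. If $p=q$, the solution with $x_1=x_2$ is the type I
metric of $S^p\times S^p$, and the other two are equivalent. Altogether we get
$3k-6$ metrics of type III for $n=2k$, and $3k-4$ for $n=2k+1$.

Now let $q=4$ be split, so that $p=n-4\ge5$, and let $t$ be the weight of
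$\so(p)$. By (\ref{split}), the condition $c_1+c_2=\kappa$ reads
\[
(2p+3)\kappa=2p(p-1)t+3(p-2)\,.
\]
Equation (\ref{E2}) for $\so(p)$ reads $\kappa=t(p-6+4t)/(1-t)$. Together they
give
\begin{equation}
(2p^2+6p+12)\,t^2-(4p+24)\,t-3(p-2)=0\,.\label{splitpair}
\end{equation}
The roots have opposite signs. Both are less than $1$, since the left side is
positive at $t=1$. For either root, with $x=1-t$,
\[
N+\kappa=\frac{p-2}x+4x\ge4\sqrt{p-2}>\sqrt{8p}\,,
\]
so (\ref{split}) has distinct positive roots $x_\pm$. This gives exactly two more
metrics.

\case{The case of a single block:}

Since $\fk\ne\so(n)$ and $n\ge9$, the block is $\fu(q)$ or
$\fsp(q)\oplus\fsp(1)$. For a simple ideal it is convenient to put $w=\kappa/t$.
Then (\ref{E2}) is equivalent to
\begin{equation}
t=1-\frac{b}{N-b+w}\,,\qquad
\kappa=F(N,b,w):=\frac{w\,(N-2b+w)}{N-b+w}\,.\label{F}
\end{equation}
For any $\fu(q)$ block, $t'=-\kappa/N$, and the table gives
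\begin{equation}
w=\frac{2(q+1)(q-2)N}{qN+4}\,,\qquad
\frac{\epsilon_i}{\kappa}=\frac{n}{(q-2)N}\,.\label{uq}
\end{equation}
When $n=2q$ we have $w>2$. So $0<t<1$ and $\kappa>0$, and we obtain exactly one
metric.

When $n=4q$ and $\fk=\fsp(q)\oplus\fsp(1)$, we have (\ref{two}) with
$(a_1,a_2)=(2q,4/q)$ and $(\alpha_1,\alpha_2)=(4q-4,4q-2)$. This gives exactly
three metrics. They are inequivalent, because the two ideals are not isomorphic.

\case{The case of two blocks, not both orthogonal:}

Here the equations are overdetermined, and we show that they have no solution
for large $n$. Suppose there were solutions with $n\to\infty$ and $\fk^1$
non-orthogonal. Passing to a subsequence, we may assume that each block has a
fixed type, and a dimension that is either constant or tends to infinity. We
claim that $\kappa>0$ for large $n$, and that $\eta=\epsilon_1/\kappa$ satisfies
one of the following.
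\begin{itemize}
\item[(a)] $\eta>0$ and $2<\kappa=O(\dim U_1)$. If $\dim U_1\to\infty$, then
$\kappa\to\infty$, and the first ideal has
\[
(b,w,q\eta)=\begin{cases}
\big(q,\ 2q-2+o(1),\ 1+o(1)\big)&\text{for }\fu(q),\\[2pt]
\big(q+1,\ 2q+o(1),\ \frac12+o(1)\big)&\text{for }\fsp(q)\oplus\fsp(1).
\end{cases}
\]
\item[(b)] $\fk^1=\fsp(q)\oplus\fsp(1)$, $\kappa<4/q$ and $-\frac34<\eta<0$. If
$q$ is constant, then $c_1\to3/(2q)$.
\end{itemize}
For $\fg_2$ and $\spin(7)$ we have $(w,\eta)=(4,1)$ and $(6,\frac34)$, and for
$\fu(q)$ we have (\ref{uq}). If $\dim U_1$ is constant, then (\ref{F}) gives
$t\to1$ and $\kappa\to\lim w\ge\frac83$. If $q\to\infty$, then $N\ge2q-2$ gives
$t\ge\frac23+o(1)$. So these blocks satisfy (a).

For $\fsp(q)\oplus\fsp(1)$ we have
\[
\kappa=2qt+4t'/q\,,\qquad \epsilon_1=t-t'/q\,.
\]
Since $N\ge4q-2$, we have $N>3q+4$ for large $n$, and so $b<N/3$ for both ideals.
A negative weight then makes $\kappa>0$ by (\ref{E2}), and two positive weights
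do so too. Hence $0<\kappa<2q+4/q$. By (\ref{E2}), a positive weight exceeds
$1-b/(N-b)>\frac12$, and a negative weight exceeds $-(\kappa+b)/(N-b)$. In
particular $|t'|<1$ for large $n$. If $q$ is constant, positive weights tend to
$1$ and negative weights tend to $0$.

If $t>0$, these bounds and $w=2q+4t'/(qt)$ give (a). If $t<0$, then $t'>0$, so
$\kappa<4/q$ and $\epsilon_1<0$. Also $w=b+b/x-N<-(N-2q-2)$, and so
\[
\eta=-\frac14+\frac{q+2}{2w}>-\frac34\,.
\]
This gives (b), and the claim is proved.

If both blocks were non-orthogonal, then $\epsilon_2=-\epsilon_1$ would force one
to satisfy (a) and the other (b). The bounds on $\kappa$ exclude this. So the
second block is orthogonal, of dimension $p$ say, and
\[
c_1=\tfrac12\kappa(1+\eta)\,,\qquad c_2=\tfrac12\kappa(1-\eta)\,.
\]

Suppose first that $\dim U_1$ is constant. Then $c_2$ is bounded and
$p\to\infty$, so the weight $t_2=c_2/(p-1)$ tends to $0$. Equation (\ref{E2})
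gives
\[
\kappa=t_2\Big(\frac{p-2}{x_2}-\dim U_1\Big)=c_2+o(1)\,.
\]
Hence $c_1\to0$, contrary to both (a) and (b).

So $q\to\infty$, and $c_2>0$. This excludes $p=1$, where $c_2=0$, and $p=2$,
where $c_2=-\kappa/N$. For a split $\so(4)$ we would have
$c_2=\frac32(N-4-\kappa)/(N-2)$. This is incompatible with (a), where
$c_2\to\infty$, and with (b), where $\kappa$ and $c_2$ tend to $0$. The second
block thus has $p\ge3$ and a single weight, with
\[
b_2=p-2\,,\qquad w_2=\frac{2(p-1)}{1-\eta}>\frac87(p-1)\,.
\]
By (\ref{F}), $t_2>\frac18$, and hence $\kappa>(p-1)/7$. This rules out (b), and
shows that $p=O(q)$ in (a).

We may now assume that $p/q\to\rho$ and $N/q\to\nu$. Here $\nu=\rho+2$ for
$\fu(q)$ and $\nu=\rho+4$ for $\fsp(q)\oplus\fsp(1)$. The function $F$ is
homogeneous of degree one, so the equation $F(N,b_2,w_2)=F(N,b,w)$ has the limit
\[
\frac{2\rho\nu}{\nu+\rho}=\frac{2\nu}{\nu+1}\,.
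\]
Thus $\rho=1$, and $\nu=3$ or $5$ respectively. Put $\delta=p-q=o(q)$. By (a),
the differences $(b_2-b,\,w_2-w)$ are
\[
(\delta-2,\ 2\delta+2+o(1))\qquad\text{or}\qquad(\delta-3,\ 2\delta-1+o(1))\,.
\]
At $(\nu,1,2)$, the derivatives $(F_b,F_w)$ equal $(\nu+1)^{-2}$ times
$(-2\nu-4,\ \nu^2+\nu+2)$. The mean value theorem gives, in the two cases,
\begin{align*}
(10+o(1))(\delta-2)&=(14+o(1))(2\delta+2+o(1))\,,\\
(14+o(1))(\delta-3)&=(32+o(1))(2\delta-1+o(1))\,.
\end{align*}
So $\delta\to-\frac83$ or $\delta\to-\frac15$. Both are impossible, since
$\delta$ is an integer.

\bigskip
All the cases have now been covered. Let $E(n)$ be the number of inequivalent
naturally reductive left-invariant Einstein metrics on $SO(n)$. Let $B(n)$ be the
number of balanced spaces of dimension $n$, counted as unordered products of
entries of the first table. Let $s(n)$ be the number of compact semisimple Lie
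algebras of dimension $n$.

\medskip\noindent{\bf Theorem.} {\it Let $n\ge9$. Every naturally reductive
left-invariant Einstein metric on $SO(n)$ is of type I, II or III. The following
are pairwise inequivalent Einstein metrics, and for all sufficiently large $n$
there are no others in this class:
\begin{itemize}
\item the $B(n)$ metrics (\ref{typeI});
\item Pope's remaining metrics, $3k-6$ for $n=2k$ and $3k-4$ for $n=2k+1$;
\item the two metrics (\ref{splitpair}) with $\fk\subset\so(n-4)\oplus\so(4)$;
\item for even $n$, one metric with $\fk=\fu(n/2)$;
\item for $4\mid n$, three metrics with $\fk=\fsp(n/4)\oplus\fsp(1)$, and the
metric (\ref{typeII}).
\end{itemize}
Consequently
\begin{equation}
E(n)\ \ge\ B(n)+\Big\lfloor\frac{3n}2\Big\rfloor-3+
\begin{cases}4&\text{if }4\mid n,\\0&\text{otherwise,}\end{cases}\label{count}
\end{equation}
with equality for all sufficiently large $n$. Moreover $E(n)=s(n)+O(n^2)$, and
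\[
\log E(n)\sim\gamma\,n^{1/3}\,,\qquad
\gamma=3\Big(\tfrac18(2+3\sqrt2)\sqrt\pi\,\zeta(\tfrac32)\Big)^{2/3}\approx7.06\,.
\]}

Only the last sentence remains to be proved. The balanced spaces with $b=1$ are
the semisimple groups, and they contribute $s(n)$. Any other value of $b$ occurs
for at most two classical entries of the table and at most one exceptional entry.
A value shared by $r$ entries contributes at most $(n+1)^{r-1}$ to $B(n)$. Only
$O(n)$ values occur in dimension $n$, and at most five of them have $r=3$. So
$B(n)=s(n)+O(n^2)$.

The number of compact simple Lie algebras of dimension at most $X$ is
$a\sqrt X+O(1)$, where $a=1+\sqrt2+1/\sqrt2$. As $\tau\to0^+$, therefore,
\[
\log\sum_ns(n)e^{-n\tau}\sim A\,\tau^{-1/2}\,,\qquad
A=a\,\Gamma(\tfrac32)\,\zeta(\tfrac32)\,.
\]
For a series with non-negative coefficients, the Tauberian theorem of Hardy and
Ramanujan \cite{HR} turns this into
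\[
\log\sum_{j\le n}s(j)\sim3(A/2)^{2/3}n^{1/3}=\gamma\,n^{1/3}\,.
\]
Adding copies of $\su(2)$ and $\su(3)$ shows that $s(n)\ge s(j)$ whenever
$j\le n-14$. Hence $\log s(n)$ has the same asymptotic form, and the proof is
complete.

For example, the balanced spaces of dimension $10$ are $S^{10}$,
$S^5\times S^5$, $Sp(2)$ and $(SU(3)/SO(3))^2$. So (\ref{count}) gives $16$
metrics on $SO(10)$, compared with $11$ in \cite{Pope}. In dimension $11$ they
are $S^{11}$ and $SU(2)\times SU(3)$, giving $15$ metrics on $SO(11)$, compared
with $12$.

For large $n$, almost all the metrics come from the adjoint embedding of an
$n$-dimensional semisimple algebra $\fk$. They are
\[
g=Q|_\fm+\frac1{n+1}\,Q|_\fk\,,\qquad \lambda=\frac{n^2+3n-2}{2(n+1)}\,.
\]
These $s(n)$ metrics all have the same Einstein constant and the same volume. The
invariant $\lambda^{(\dim G)/2}\,\mathrm{Vol}$ used in \cite{Pope} therefore
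fails to separate almost all naturally reductive Einstein metrics on $SO(n)$.

Two limitations should be noted. We have not computed the value of $n$ beyond
which (\ref{count}) is an equality. Any further solution with $n\ge9$ must have
exactly two blocks, at least one of them non-orthogonal. Also, the upper bound
concerns naturally reductive metrics only, and $SO(n)$ has other left-invariant
Einstein metrics \cite{CCD,ASS}. Within the class to which Pope's metrics belong,
the linear lower bound is replaced by an exact count for large $n$, which grows
faster than any power of $n$.

\begin{thebibliography}{99}

\bibitem{Pope} C.N. Pope, {\it Homogeneous Einstein metrics on $SO(n)$},
arXiv:1001.2776.

\bibitem{DZ} J.E. D'Atri and W. Ziller, {\it Naturally reductive metrics and
Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. {\bf 18} (1979),
no.~215.

\bibitem{ADN} A. Arvanitoyeorgos, V.V. Dzhepko and Yu.G. Nikonorov,
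{\it Invariant Einstein metrics on some homogeneous spaces of classical Lie
groups}, arXiv:math/0612504.

\bibitem{CCD} H. Chen, Z. Chen and S. Deng, {\it Non-naturally reductive Einstein
metrics on $SO(n)$}, arXiv:1701.03806.

\bibitem{ASS} A. Arvanitoyeorgos, Y. Sakane and M. Statha, {\it Non naturally
reductive Einstein metrics on the orthogonal group via real flag manifolds},
arXiv:2409.18990.

\bibitem{WZ} M. Wang and W. Ziller, {\it On normal homogeneous Einstein
manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 563--633.

\bibitem{LL} E.A. Lauret and J. Lauret, {\it The stability of standard
homogeneous Einstein manifolds}, arXiv:2112.08469.

\bibitem{Je} G.R. Jensen, {\it Einstein metrics on principal fibre bundles},
J. Differential Geom. {\bf 8} (1973), 599--614.

\bibitem{YD} Z. Yan and S. Deng, {\it Non-naturally reductive Einstein metrics on
normal homogeneous Einstein manifolds}, arXiv:1703.09545.

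\bibitem{Ko} B. Kostant, {\it A cubic Dirac operator and the emergence of Euler
number multiplets of representations for equal rank subgroups}, Duke Math. J.
{\bf 100} (1999), 447--501.

\bibitem{WZ2} M. Wang and W. Ziller, {\it Symmetric spaces and strongly isotropy
irreducible spaces}, Math. Ann. {\bf 296} (1993), 285--326.

\bibitem{MS} A. Moroianu and U. Semmelmann, {\it Invariant four-forms and
symmetric pairs}, arXiv:1202.3407.

\bibitem{OT} T. Ochiai and T. Takahashi, {\it The group of isometries of a left
invariant Riemannian metric on a Lie group}, Math. Ann. {\bf 223} (1976), 91--96.

\bibitem{Be} A.L. Besse, {\it Einstein Manifolds}, Springer, 1987.

\bibitem{He} S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem{HR} G.H. Hardy and S. Ramanujan, {\it Asymptotic formulae for the
distribution of integers of various types}, Proc. London Math. Soc. (2) {\bf 16}
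(1917), 112--132.

\end{thebibliography}
\end{document}
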